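\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\E}{\mathsf E}
\newcommand{\Luk}{\text{\rm\L}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title[Completions of finitely presented MV-algebras]
{Classification of finitely presented MV-algebras and unital
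$\ell$-groups up to uniform completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{MV-algebra, unital $\ell$-group, Stone-Weierstrass theorem,
uniform completion, rational polyhedron, denominator, Ehrhart
quasi-polynomial, Oxtoby-Ulam theorem, isomorphism problem, projective
MV-algebra, Hilbert cube manifold, simple homotopy}

\begin{document}

\begin{abstract}
Every finitely presented MV-algebra, and every finitely presented unital
$\ell$-group, has an intrinsic uniform completion. We classify these
completions, in all dimensions and with no restriction on the dual rational
polyhedron. The invariants are the topology of a canonical finite
stratification, one Ehrhart quasi-polynomial for each stratum, and the
integral structure of a graph. For $n\geq3$, a finitely presented algebra
has the same completion as the free $n$-generator algebra iff it has the
same maximal spectrum and the same number of homomorphisms into each finite
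chain. Isomorphism of uniform closures is decidable for finitely generated
separating subalgebras of free algebras. With countably many variables the
counts give way to simple homotopy type, and a finitely presented algebra is
projective iff, after adjoining these variables, it has the same completion
as the free algebra.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it unital $\ell$-group} we mean a lattice-ordered abelian group $G$
with an element $u\geq0$ such that each $g\in G$ lies below some multiple of
$u$. Truncated addition and the reflection $x\mapsto u-x$ turn the interval
$[0,u]$ into an {\it MV-algebra} $\Gamma(G,u)$, and $\Gamma$ is an
equivalence of categories, \cite{mun86}. The finitely presented MV-algebras
are the algebras $\M(P)$ of McNaughton functions on rational polyhedra $P$.
Two of them are isomorphic iff their polyhedra are {\it $\ZZ$-homeomorphic},
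that is, related by a piecewise linear homeomorphism which has integer
coefficients, and whose inverse does too, \cite[\S3]{mun11}.

The classification of these algebras is a basic problem of the theory, see
\cite[\S8]{cabmun} and \cite[\S7]{mun19}. An algebra $A=\M(P)$ has two
evident invariants:
\begin{itemize}
\item[(i)] its maximal spectrum, which is the topological space $P$;
\item[(ii)] for each $t$, the number of its homomorphisms into the chain
$\Luk_t=\{0,1/t,\dots,1\}$, which is the value at $t$ of the Ehrhart
quasi-polynomial of $P$.
\end{itemize}
Cabrer and Mundici \cite[Theorem 4.4]{cabmun} proved a Stone-Weierstrass
theorem: a separating subalgebra of $\M(P)$ that is isomorphic to $\M(P)$ is
all of $\M(P)$. They also showed how to recognize the free algebra
$\M([0,1]^n)$ among its own finitely generated separating subalgebras. The
classical Stone-Weierstrass theorem is a statement about uniform closures,
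and in that setting a much more complete answer can be given. The uniform
metric of $A$ is intrinsic, being the supremum of $|\eta(a)-\eta(b)|$ over
all homomorphisms $\eta\colon A\to[0,1]$. Hence so is the completion
$\overline A$.

In this paper we classify the completions of {\it all} finitely presented
MV-algebras and unital $\ell$-groups. In Section \ref{sec:strata} every
rational polyhedron is cut canonically into finitely many manifolds, its
strata. Our main result, Theorem \ref{thm:main}, says that strata of
dimension one are rigid, and that in all higher dimensions the invariants
(i) and (ii), taken stratum by stratum, are complete.

Section \ref{sec:recognizing} gives applications. For $n\geq3$, a finitely
presented algebra has the same completion as $\M([0,1]^n)$ iff its maximal
spectrum is an $n$-ball and it has exactly $(t+1)^n$ homomorphisms into each
$\Luk_t$ (Theorem \ref{thm:free}). The uniform closures of the finitely
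generated separating subalgebras of $\M([0,1]^n)$ are classified by the
invariant (ii) alone (Theorem \ref{thm:separating}). Their isomorphism
problem is decidable for every $n$, and so is that of the completions of all
finitely presented algebras of dimension $\leq2$ (Theorem
\ref{thm:decidable}).

In Section \ref{sec:omega} we adjoin countably many free generators, as one
does in forming the Lindenbaum algebra of a formula in the full language of
\L ukasiewicz logic. For connected strongly regular polyhedra the
completions are then classified by simple homotopy type, together with the
set of finite chains that receive a homomorphism (Theorem
\ref{thm:simple}). The finitely presented algebras that become free in this
sense are exactly the projective ones (Theorem \ref{thm:projective}).

We do not classify the algebras $\M(P)$ themselves. Section
\ref{sec:conclusions} shows that completion does lose information, and that
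the bound $n\geq3$ in Theorem \ref{thm:free} is sharp.

The description of $\overline A$ by continuous functions goes back to
Goodearl and Handelman \cite{goohan}. Abbadini, Marra and Spada
\cite{ams1,ams2} have developed a duality and an equational theory for
metrically complete algebras. By this duality, our task is to decide when
there is a homeomorphism that preserves the denominator of every rational
point. Panti \cite{pan} proved that such maps between open subsets of
$\RR^n$ preserve Lebesgue measure, and like him we start from the
equidistribution of the points of a given denominator. The problem here is
the opposite one of constructing the maps. Liu, Tang and Tao \cite{ltt}
obtain piecewise unimodular bijections between lattice polytopes with the
same Ehrhart polynomial, but these need not be continuous. Countable dense
homogeneity \cite{ben} matches two dense sets, but leaves one free to choose
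the partner of each point in a dense set, whereas a rational point has only
finitely many possible partners.

We use the homeomorphic measures theorem of Oxtoby and Ulam \cite{oxtula},
and we borrow their scheme of alternately refined partitions. The new step
is Lemma \ref{lem:refinement}, in which a single homeomorphism corrects
infinitely many counts exactly. Section \ref{sec:omega} rests on the
topology of Hilbert cube manifolds \cite{cha}, and is akin to the uniqueness
theorems for skeletoids in \cite{bespel}.

\section{Uniform completions, denominators, equidistribution}
\label{sec:prelim}

\subsubsection*{Uniform completions, \cite{ams1,cdm,goohan}}
Let $X$ be a nonempty closed subset of a cube $[0,1]^\kappa$,
$\kappa\leq\omega$. We write $\M(X)$ for the algebra of restrictions to $X$
of McNaughton functions, and $\Mbar(X)$ for its uniform closure in
$C(X,[0,1])$. The corresponding unital $\ell$-groups of real-valued functions
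are $\M_{\rm group}(X)$ and its closure $\Mbar_{\rm group}(X)$. Thus
$\Gamma(\Mbar_{\rm group}(X))=\Mbar(X)$.

The {\it denominator} $\den(x)$ of a point $x$ is the least integer $d\geq1$
such that $dx$ has integer coordinates, and is $\infty$ if there is no such
$d$. A homeomorphism $h$ is {\it arithmetic} if $\den(h(x))=\den(x)$ for all
$x$. The following lemma is known, \cite{goohan,ams1}. We include its short
proof.

\begin{lemma}\label{lem:duality}
{\rm(i)} $\Mbar(X)$ consists of the continuous functions $f\colon X\to[0,1]$
such that $f(x)\in\Luk_{\den(x)}$ whenever $\den(x)<\infty$.

{\rm(ii)} The isomorphisms $\Mbar(Y)\to\Mbar(X)$ are precisely the maps
$f\mapsto f\circ h$, for $h\colon X\to Y$ an arithmetic homeomorphism.
\end{lemma}

\begin{proof}
(i) The values at $x$ of the functions in $\M(X)$ form the subalgebra of
$[0,1]$ generated by the coordinates of $x$. This is $\Luk_{\den(x)}$ if
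$\den(x)<\infty$, and is dense otherwise. So the condition is necessary. If
$x\neq y$ there is $s\in\M(X)$ with $s(x)=1$ and $s(y)=0$, and
$(g\wedge s)\vee(g'\wedge\neg s)$ agrees with $g$ at $x$ and with $g'$ at
$y$. Hence any $f$ satisfying the condition can be approximated by elements
of $\M(X)$ at every pair of points. The lattice form of the
Stone-Weierstrass theorem gives $f\in\Mbar(X)$.

(ii) The homomorphisms into $[0,1]$ of a separating subalgebra of
$C(X,[0,1])$ are the evaluations, and with the topology of pointwise
convergence they form a copy of $X$, \cite[\S3.4]{cdm}, \cite[\S4]{mun11}.
So an isomorphism is induced by a homeomorphism $h$. The evaluations at $x$
and $h(x)$ have the same range, whence $h$ is arithmetic. The converse
follows from (i).
\end{proof}

\subsubsection*{Rational polyhedra and their counting functions,
\cite{becrob,mun11}}
A {\it rational polyhedron} is a finite union of simplexes with rational
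vertices in some cube $[0,1]^n$. For a rational $k$-simplex $T$, let
$\Lambda_T$ be the lattice of integer vectors in the linear span of
$T\times\{1\}\subseteq\RR^{n+1}$. We call $T$ {\it regular} if the vectors
$\den(v)(v,1)$, for $v$ a vertex of $T$, form a basis of $\Lambda_T$. Every
rational polyhedron has a regular triangulation, which can be computed,
\cite[\S2]{mun11}. A set is {\it semilinear} if it is a finite Boolean
combination of real half-spaces. Such a set has finitely many components,
all semilinear.

For $V\subseteq[0,1]^n$ we put
\[
\E_V(t)=\#\{x\in V\mid \den(x)\text{ divides }t\},\qquad t=1,2,\dots.
\]
By M\"obius inversion, $\E_V$ determines the number of points of each
denominator in $V$. For a rational polyhedron $P$, the number $\E_P(t)$
counts the homomorphisms $\M(P)\to\Luk_t$. If $V$ is the relative interior
of a regular simplex whose vertices have denominators $a_0,\dots,a_k$, then
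\begin{equation}\label{eq:series}
\sum_{t\geq1}\E_V(t)z^t=\prod_{i=0}^k\frac{z^{a_i}}{1-z^{a_i}}.
\end{equation}
Thus for any union $V$ of open simplexes of a regular triangulation, $\E_V$
is a quasi-polynomial with a computable rational generating function.

The {\it index} $\ind(V)$ of a set $V$ is the greatest common divisor of the
denominators of its rational points. Let $J_k(m)$ be the number of points of
denominator $m$ in $[0,1)^k$.

\begin{lemma}\label{lem:equi}
Let $T$ be a rational $k$-simplex, $k\geq1$, and let $e\ZZ$, with $e>0$, be
the group of last coordinates of the vectors of $\Lambda_T$.
\begin{itemize}
\item[(i)] There is an affine bijection $\xi\colon\aff(T)\to\RR^k$ with
$\den(x)=e\cdot\den(\xi(x))$ for all $x$.
\item[(ii)] Let $\lambda_T$ be Lebesgue measure in the coordinates $\xi$. If
$V\subseteq\aff(T)$ is bounded and has null boundary, then $V$ contains
$(\lambda_T(V)+o(1))J_k(m)$ points of denominator $em$, as $m\to\infty$.
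\item[(iii)] Every nonempty open subset of $T$ has index $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis $(ex_0,e),(v_1,0),\dots,(v_k,0)$ of $\Lambda_T$ and write
$x=x_0+\sum\xi_iv_i/e$. Then $t(x,1)\in\Lambda_T$ iff $t=em$ for an integer
$m$ with $m\xi\in\ZZ^k$. This proves (i).

A box $V$ contains $\lambda_T(V)c^k+O(c^{k-1})$ points of $c^{-1}\ZZ^k$. By
M\"obius inversion, the count in (ii) is
$\lambda_T(V)J_k(m)+O(m^{k-1}\tau(m))$, where $\tau(m)$ is the number of
divisors of $m$. With $\varphi$ denoting Euler's function, we have
$J_k(m)\geq m^{k-1}\varphi(m)$ and $\tau(m)=o(\varphi(m))$. This proves (ii)
for boxes, and the general case follows by approximation. Finally, (iii)
follows from (i) and (ii).
\end{proof}

A rational polyhedron is {\it strongly regular} if all its nonempty open
subsets have index $1$. By (iii), this is the usual notion: in a regular
triangulation, the denominators of the vertices of each maximal simplex have
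greatest common divisor $1$.

In dimension one, completion loses nothing:

\begin{lemma}\label{lem:rigid}
An arithmetic homeomorphism $h\colon P\to Q$ between rational polyhedra of
dimension $\leq1$ is a $\ZZ$-homeomorphism.
\end{lemma}

\begin{proof}
Since $h$ matches rational points, we can triangulate $P$ so that $h$ maps
each edge $T$ onto a rational segment $T'$. These two segments have the same
index. By Lemma \ref{lem:equi}(ii), $h$ carries $\lambda_T$ to
$\lambda_{T'}$. So in the coordinates of that lemma it has the form
$\xi\mapsto\pm\xi+c$, with $c$ rational. If $\den(\xi)$ is a large prime,
then $\den(\pm\xi+c)=\den(\xi)\den(c)$. Hence $c\in\ZZ$, and $h$ induces an
isomorphism $\Lambda_T\to\Lambda_{T'}$. Both lattices are direct summands of
the ambient integer lattices. Therefore $h$ is given on $T$, and $h^{-1}$ on
$T'$, by affine maps with integer coefficients.
\end{proof}

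\section{The strata of a rational polyhedron}
\label{sec:strata}

We cut a polyhedron wherever its local topology or its index changes.

\begin{definition}\label{def:strata}
Let $P$ be a rational polyhedron, and put $P^k=P$ for $k\geq\dim P$. Suppose
$0\leq k\leq\dim P$ and $P^j$ has been defined for all $j\geq k$. A
{\it $k$-chart} is an open set $N\subseteq P$ with a homeomorphism
$N\cong\RR^k\times F$, where $F$ is a metric space with a base point $o$,
such that:
\begin{itemize}
\item[(a)] $N\cap P^k$ corresponds to $\RR^k\times\{o\}$, and for $j>k$ the
set $N\cap P^j$ corresponds to $\RR^k\times F_j$ for some $F_j\subseteq F$;
\item[(b)] all nonempty open subsets of $N\cap P^k$ have the same index.
\end{itemize}
We let $P^{k-1}$ be the set of points of $P^k$ that lie in no $k$-chart. The
components of $P^k\setminus P^{k-1}$ are the {\it $k$-dimensional strata} of
$P$.
\end{definition}

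For $n\geq2$ the cube $[0,1]^n$ has two strata, its interior and its
boundary. The box $[0,1/2]\times[0,1]^2$ has four: its interior, the open
facet $x_1=1/2$ (which has index $2$), the circle bounding this facet, and
the rest of the boundary.

\begin{lemma}\label{lem:strata}
{\rm(i)} In any rational triangulation of $P$, the set $P^k$ is the support
of a subcomplex of dimension $\leq k$. There are finitely many strata. Each
$k$-dimensional stratum is a connected semilinear $k$-manifold, open in
$P^k$, all of whose nonempty open subsets have the same index.

{\rm(ii)} An arithmetic homeomorphism $P\to Q$ maps $P^k$ onto $Q^k$ for all
$k$, and strata onto strata.
\end{lemma}

\begin{proof}
(i) Suppose the first assertion holds for all $j\geq k$. Any two points of
an open simplex are related by a homeomorphism of $P$ that preserves every
simplex. So the existence of a neighbourhood of $x\in P^k$ satisfying (a)
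depends only on the open simplex containing $x$. If there is one, then $P^k$
is a union of $k$-simplexes near $x$. By Lemma \ref{lem:equi}(iii), (b) can
then be achieved, after shrinking the factor $\RR^k$, iff all $k$-simplexes
of $P^k$ containing $x$ have the same index. This too depends only on the
open simplex containing $x$. The open star of a $k$-simplex of $P^k$ is a
$k$-chart. Thus the closed set $P^{k-1}$ is a union of open simplexes of
dimension $<k$, which completes the induction. The other assertions follow
from (a), (b) and connectedness.

(ii) Definition \ref{def:strata} mentions only topology and denominators.
\end{proof}

\begin{definition}\label{def:cloud}
Let $S$ be a stratum of $P$ of positive dimension. A Borel probability
measure $\mu$ on $P$ is {\it diffuse} (on $S$) if $\mu(S)=1$, points are
null, and nonempty open subsets of $S$ have positive measure. A {\it cloud}
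on $S$ is a sequence $D=(D_1,D_2,\dots)$ of pairwise disjoint finite subsets
of $S$, with $|D_m|\to\infty$, such that the uniform probability measures on
the sets $D_m$ converge weakly on $P$ to a diffuse measure $\mu_D$. The
points of $D_m$ are said to have {\it level} $m$.
\end{definition}

Weak convergence gives, for $C$ closed in $P$ and $U$ open in $S$,
\begin{equation}\label{eq:portmanteau}
\limsup_m\frac{|D_m\cap C|}{|D_m|}\leq\mu_D(C),\qquad
\liminf_m\frac{|D_m\cap U|}{|D_m|}\geq\mu_D(U).
\end{equation}
A homeomorphism of polyhedra that maps one stratum onto another carries
clouds on the first to clouds on the second.

\begin{lemma}\label{lem:cloud}
Let $S$ be a stratum of dimension $k\geq1$ and index $e$. Then the sets
$D_m=\{x\in S\mid\den(x)=em\}$ form a cloud, whose points are the rational
points of $S$.
\end{lemma}

\begin{proof}
The open $k$-simplexes of $S$ all have index $e$, and their union is dense
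in $S$. Simplexes of smaller dimension contain only
$O(m^{k-1})=o(J_k(m))$ points of $D_m$. By Lemma \ref{lem:equi}(ii), the
limit measure exists and is the normalized sum of the measures $\lambda_T$
on the open $k$-simplexes of $S$.
\end{proof}

\section{Matching two clouds}
\label{sec:matching}

Let $\OO$ be a family of pairwise disjoint open subsets of a space. A
homeomorphism of the space is {\it confined to} $\OO$ if it maps each member
of $\OO$ onto itself and fixes all other points. When $\OO=\{W\}$ we say
that it is confined to $W$. A family $\OO'$ {\it refines} $\OO$ if each
member of $\OO'$ lies in a member of $\OO$. The following convergence
principle will be used here and again in Section \ref{sec:omega}.

\begin{lemma}\label{lem:limit}
Let $X$ be a compact metric space. Let $\OO_0,\OO_1,\dots$ be families of
pairwise disjoint open sets, each refining the previous one, and let
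$f_j,g_j$ be homeomorphisms of $X$ such that:
\begin{itemize}
\item[(a)] $f_{j+1}f_j^{-1}$ and $g_{j+1}g_j^{-1}$ are confined to $\OO_j$;
\item[(b)] for $j\geq1$ and $O\in\OO_j$, we have
$\diam f_j^{-1}(O)\leq1/j$ if $j$ is odd, and $\diam g_j^{-1}(O)\leq1/j$ if
$j$ is even.
\end{itemize}
Then the maps $h_j=g_j^{-1}f_j$ converge uniformly to a homeomorphism $h$,
and $h_j^{-1}\to h^{-1}$ uniformly. Suppose $C,C'$ are closed sets such
that, for every $j$, the sets $f_j(C)$ and $g_j(C')$ lie in $\bigcup\OO_j$
and meet the same members of $\OO_j$. Then $h(C)=C'$.
\end{lemma}

\begin{proof}
For $i\geq j$, the map $h_i$ sends $f_j^{-1}(O)$ onto $g_j^{-1}(O)$ for each
$O\in\OO_j$, and agrees with $h_j$ elsewhere. So $h_i$ is within $1/j$ of
$h_j$ if $j$ is even, and $h_i^{-1}$ is within $1/j$ of $h_j^{-1}$ if $j$ is
odd. Both sequences converge uniformly, and their limits are mutually
inverse. If $x\in C$ and $j$ is even, then $h_j(x)$ lies in a set
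$g_j^{-1}(O)$ that meets $C'$, so $\dist(h_j(x),C')\leq1/j$. Thus
$h(C)\subseteq C'$. Symmetrically, $h^{-1}(C')\subseteq C$.
\end{proof}

For the rest of this section we fix a stratum $S$ of $P$ of dimension
$k\geq2$. A homeomorphism of $P$ is {\it admissible} if it maps every
stratum onto itself and fixes $P^k\setminus S$ pointwise. If admissible
homeomorphisms converge uniformly together with their inverses, the limit is
admissible. Indeed, it preserves each $P^j$ and the closure of each stratum,
and a $j$-dimensional stratum equals its closure minus $P^{j-1}$.

By a {\it ball} we mean a subset $B$ of $S$ which, in some $k$-chart, is a
compact convex subset of $\RR^k\times\{o\}$ with nonempty interior. Its
interior and boundary are taken in $S$. We use the following theorem of
Oxtoby and Ulam \cite[Theorem 2]{oxtula}:

\smallskip
{\it Let $\nu$ be a Borel probability measure on $[0,1]^k$ which vanishes on
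points and on the boundary, and is positive on nonempty open sets. Then some
homeomorphism fixing the boundary pointwise carries $\nu$ to Lebesgue
measure.}

\begin{lemma}\label{lem:ball}
Let $B$ be a ball and $W\supseteq B$ an open subset of $P$. Let $Z$ be a
closed nowhere dense subset of $B$, and let $C\subseteq\inte B$ be
countable. Let $\nu,\nu'$ be diffuse measures that vanish on $\partial B$
and agree outside $B$. Then there is an admissible homeomorphism $g$,
confined to $W$ and fixing $S\setminus\inte B$, such that $g_*\nu=\nu'$ and
$g(C)\cap Z=\emptyset$. We may also require that $g$ send a given point of
$\inte B$ into a given nonempty open subset of $\inte B$.
\end{lemma}

\begin{proof}
Let $H$ be the set of homeomorphisms of $B$ that fix $\partial B$ pointwise
and carry $\nu|_B$ to $\nu'|_B$. It is nonempty by the Oxtoby-Ulam theorem.
It is closed in the homeomorphism group of $B$, and so is completely
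metrizable.

The group $G$ of homeomorphisms of $B$ that fix $\partial B$ and preserve
$\nu'$ acts on $H$ by composition. By the same theorem, $G$ is conjugate to
the corresponding group for Lebesgue measure on a cube. In the cube, an
interior point can be sent to any nearby point by a small measure-preserving
homeomorphism: rotate the spheres about their midpoint through an angle that
depends on the radius and vanishes outside a small ball. (Here we use
$k\geq2$.) Hence $G$ is transitive on $\inte B$, and moves an interior point
to all sufficiently near points by elements close to the identity. It
follows that $\{\phi\in H\mid\phi(x)\notin Z\}$ is open and dense for each
$x\in C$, and that the last requirement of the lemma defines a nonempty open
subset of $H$. By Baire's theorem, some $\phi\in H$ meets all these
conditions.

The Alexander trick gives an isotopy $\phi_s$, $0\leq s\leq1$, from $\phi$
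to the identity, fixed on $\partial B$. Extend each $\phi_s$ to $\RR^k$ by
the identity, and let $\phi_s$ be the identity for $s\geq1$. In the chart
$\RR^k\times F$ put
\[
g(x,y)=(\phi_{\dist(y,o)/\delta}(x),\,y).
\]
The space $F$ is locally compact, so for small $\delta>0$ the support of $g$
is a compact subset of $W$. Extend $g$ to $P$ by the identity. Each slice
$\RR^k\times\{y\}$ lies in a single stratum, and therefore $g$ is
admissible.
\end{proof}

Next we move one point of a cloud while disturbing few others, uniformly in
the level.

\begin{lemma}\label{lem:point}
Let $D$ be a cloud, $V$ a connected open subset of $S$, and $W\supseteq V$
an open subset of $P$. Let $Z$ be a closed nowhere dense subset of $V$
containing no point of $D$. Let $x\in V$ be a point of $D$ of level $<m^*$,
let $V'\subseteq V$ be nonempty and open, and let $\epsilon>0$. Then there
is an admissible homeomorphism $g$, confined to $W$ and fixing
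$S\setminus V$, such that:
\begin{itemize}
\item[(i)] $g$ preserves $\mu_D$ and sends no point of $D$ into $Z$;
\item[(ii)] $g(x)\in V'$, and $g$ fixes all other points of level $<m^*$;
\item[(iii)] for every $m\geq m^*$, $g$ moves at most $\epsilon|D_m|$ points
of $D_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Join $x$ to $V'$ by a finite chain of balls in $V$ with overlapping
interiors. We move $x$ into one overlap after another, dividing $\epsilon$
among the steps and replacing $D$ by its image each time. So we may assume
that $x$ and $V'$ lie in the interior of one ball $B_0\subseteq V$.

Since $k\geq2$, there are uncountably many segments in $B_0$ from $x$ to
$V'$ that pairwise meet only at $x$. Choose one, $\sigma$, which is
$\mu_D$-null and contains no point of $D$ other than $x$. Let $B_\delta$ be
the closed $\delta$-neighbourhood of $\sigma$ in $\RR^k$. For small
$\delta$, this is a ball in $B_0$ with $\mu_D(B_\delta)<\epsilon$. By
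\eqref{eq:portmanteau}, there is $m^{**}\geq m^*$ such that
$|D_m\cap B_\delta|\leq\epsilon|D_m|$ for all $m\geq m^{**}$. Now decrease
$\delta$ so that $B_\delta$ contains no point of level $<m^{**}$ other than
$x$, and so that $\partial B_\delta$ is null. Apply Lemma \ref{lem:ball} to
$B_\delta$, with $\nu=\nu'=\mu_D$, sending $x$ into
$V'\cap\inte B_\delta$.
\end{proof}

\begin{definition}
A {\it partition} is a finite family $\OO$ of pairwise disjoint open subsets
of $P$ such that, for each $O\in\OO$, the set $O\cap P^k$ is a nonempty
connected semilinear subset of $S$. A cloud $D$ is {\it adapted} to $\OO$ if
all its points lie in $\bigcup\OO$ and $\mu_D(\bigcup\OO)=1$. Two clouds
$D,D'$ are {\it matched} by $\OO$ if both are adapted to $\OO$ and
\[
|D_m\cap O|=|D'_m\cap O|\qquad\text{for all }m\text{ and all }O\in\OO.
\]
\end{definition}

If $D$ is adapted to $\OO$, the numbers $\mu_D(O)$ add up to $1$. So
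\eqref{eq:portmanteau} yields
\begin{equation}\label{eq:frequency}
|D_m\cap O|/|D_m|\to\mu_D(O)\qquad\text{for each }O\in\OO.
\end{equation}

\begin{lemma}\label{lem:refinement}
Let $D,D'$ be matched by $\OO$, and adapted to a partition $\OO'$ that
refines $\OO$. Then there is an admissible homeomorphism $g$, confined to
$\OO$, such that $D$ and $g(D')$ are matched by $\OO'$.
\end{lemma}

\begin{proof}
We treat each $O\in\OO$ separately. Put $U=O\cap S$, and let
$U_1,\dots,U_r$ be the intersections with $S$ of the members of $\OO'$
contained in $O$. We may assume $r\geq2$. The set
$Z=U\setminus\bigcup U_i$ is closed in $U$ and null for a diffuse measure,
so it is nowhere dense. Write $N_m=|D_m|=|D'_m|$, $\mu=\mu_D$ and
$\nu=\mu_{D'}$. By \eqref{eq:frequency}, $\mu(U)=\nu(U)$. We shall apply a
succession of homeomorphisms to $D'$, always denoting the current cloud by
$D'$.

\medskip\noindent{\it Step 1: We arrange that $\nu(U_i)=\mu(U_i)$ for all
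$i$.}

Choose compact sets $K_i\subseteq U_i$ with $\nu(K_i)>0$ and
$\nu(U_i\setminus K_i)<\mu(U_i)$. There is a function $\rho$, equal to a
positive constant on each $K_i$ and to $1$ elsewhere, such that
$\int_{U_i}\rho\,d\nu=\mu(U_i)$ for all $i$. Then $\int(\rho-1)\,d\nu=0$.

Since $U$ is connected, we can cover $\bigcup K_i$ by the interiors of balls
$B_1,\dots,B_s\subseteq U$ with $\nu$-null boundaries, in such a way that
each interior after the first meets an earlier one. We can write
\[
\rho-1=\theta_1+\dots+\theta_s,
\]
where $\theta_l$ is a bounded Borel function that vanishes outside
$\inte B_l$ and has integral zero. To see this, take for $\theta_s$ the
restriction of $\rho-1$ to $\inte B_s$, corrected by a constant on the
overlap with an earlier ball, and continue with $\rho-1-\theta_s$.

Starting from the function $1$, add $\theta_1/q,\dots,\theta_s/q$ one at a
time, and repeat this $q$ times. We end at $\rho$. Every intermediate
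function is within $\sum\sup|\theta_l|/q$ of a convex combination of $1$ and
$\rho$, so it is positive if $q$ is large. Multiplying $\nu$ by these
functions, we get a finite sequence of diffuse measures in which consecutive
terms agree outside a ball. By Lemma \ref{lem:ball}, each is carried to the
next by an admissible homeomorphism confined to $O$ that keeps the current
cloud off $Z$. The resulting cloud has measure $\rho\nu$, for which $Z$ is
still null. We rename this measure $\nu$. All later homeomorphisms will
preserve it, and will keep the cloud off $Z$.

\medskip\noindent{\it Step 2: We set aside small regions in which to
exchange points.}

Join $i\neq j$ by an edge if $\overline{U_i}\cap\overline{U_j}\cap U$ is
infinite. The closures of the $U_i$ cover $U$, and no finite set disconnects
a connected manifold of dimension $\geq2$. So this graph is connected. Fix a
spanning tree.

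For each edge $a=\{i,j\}$ of the tree, the infinite semilinear set
$\overline{U_i}\cap\overline{U_j}\cap U$ contains a segment. After
shrinking, we may take these segments pairwise disjoint. On the segment of
$a$ choose distinct interior points $z_{1,a},z_{2,a},\dots$ that converge to
an endpoint. Choose open neighbourhoods $W_{p,a}\subseteq O$ of the points
$z_{p,a}$, all pairwise disjoint, with $\diam W_{p,a}<1/p$. Let
$V_{p,a}\subseteq W_{p,a}$ be a connected open neighbourhood of $z_{p,a}$ in
$S$. It meets both $U_i$ and $U_j$ in sets of positive measure.

For the current cloud, define the {\it error} and the {\it supply} at level
$m$ by
\[
\Delta_m=\sum_{i=1}^r\bigl|\,|D'_m\cap U_i|-|D_m\cap U_i|\,\bigr|,
\qquad
\Sigma_{p,m}=\min_{a}\,\min_{i\in a}\,|D'_m\cap V_{p,a}\cap U_i|.
\]
By Step 1, \eqref{eq:portmanteau} and \eqref{eq:frequency}, after any finite
number of further homeomorphisms we have
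\begin{equation}\label{eq:supply}
\Delta_m/N_m\to0,\qquad\text{and}\qquad
\liminf_m\Sigma_{p,m}/N_m>0\quad\text{for each }p\geq1.
\end{equation}

\medskip\noindent{\it Step 3: We correct the counts.}

We define integers $1=m_0<m_1<\cdots$ and perform rounds $p=0,1,\dots$, so
that after round $p$
\begin{equation}\label{eq:round}
\Delta_m=0\ \text{ for }m<m_{p+1},\qquad
\Delta_m\leq\Sigma_{p+1,m}\ \text{ for }m\geq m_{p+1}.
\end{equation}
At the start of round $p$, use \eqref{eq:supply} to choose $\epsilon>0$ and
$m_{p+1}>m_p$ with
\begin{equation}\label{eq:margin}
\Sigma_{p+1,m}-\Delta_m\geq3\epsilon N_m\qquad\text{for all }m\geq m_{p+1}.
\end{equation}
Then draw up a finite list of transfers, of distinct points of $D'$ from one
$U_i$ to another, which cancels the errors at the levels
$m_p\leq m<m_{p+1}$. For $p=0$ any such list will do. There is one because
$|D'_m\cap U|=|D_m\cap U|$.

For $p\geq1$ we use the tree. Deleting an edge $a$ splits it into two parts.
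At level $m$, one part has a total surplus $b$ of points of $D'$, with
$0\leq b\leq\Delta_m$, and the other has a deficit $b$. Write $a=\{i,j\}$
with $i$ in the first part, and list $b$ points of
$D'_m\cap V_{p,a}\cap U_i$ for transfer to $U_j$. There are enough of them,
by \eqref{eq:round} for the previous round. Once this is done for all edges,
both sides of every edge are balanced, and so is every vertex.

Suppose the list has $q$ entries. Carry them out one after another by Lemma
\ref{lem:point}, with $m^*=m_{p+1}$ and with $\epsilon/q$ in place of
$\epsilon$. Take $(V,W)=(U,O)$ if $p=0$, and $(V,W)=(V_{p,a},W_{p,a})$
otherwise. No unlisted point of level $<m_{p+1}$ moves, which gives the
first half of \eqref{eq:round}. At a level $m\geq m_{p+1}$, at most
$\epsilon N_m$ points move. Each changes $\Delta_m$ by at most $2$ and
$\Sigma_{p+1,m}$ by at most $1$. So \eqref{eq:margin} gives the second half
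of \eqref{eq:round}.

\smallskip
For $p\geq1$, round $p$ is confined to the sets $W_{p,a}$. All these sets
are pairwise disjoint, and their diameters tend to zero. Hence the composite
of the first $p$ rounds converges uniformly, together with its inverse, to
an admissible homeomorphism confined to $O$. The limit preserves $\nu$.
Points of level $<m_p$ do not move from round $p$ on. Thus the final cloud
avoids $Z$, its measure vanishes on $Z$, and it has $\Delta_m=0$ for all
$m$.
\end{proof}

\begin{theorem}\label{thm:clouds}
Let $D,D'$ be clouds on a stratum $S$ of dimension $k\geq2$, with
$|D_m|=|D'_m|$ for all $m$. Then there is an admissible homeomorphism $h$
such that $h(D_m)=D'_m$ for all $m$.
\end{theorem}

\begin{proof}
First we show that if two clouds are adapted to a partition $\OO$, then they
are adapted to a refinement whose members are as small as we please. Given
$\epsilon>0$, cut the ambient cube into boxes of diameter $<\epsilon$ by
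finitely many hyperplanes $x_l=c$. Excluding countably many values of $c$,
we may assume that these hyperplanes contain no point of either cloud and
are null for both measures. For $O\in\OO$, let $U_1,\dots,U_r$ be the
components of the complement of the hyperplanes in $O\cap S$. They are
semilinear and open in $P^k$. The sets
\[
O_i=\{x\in O\mid\dist(x,U_i)<\min(\epsilon,\,\dist(x,P^k\setminus U_i))\}
\]
are open and pairwise disjoint, have diameter $\leq3\epsilon$, and satisfy
$O_i\cap P^k=U_i$. As $O$ ranges over $\OO$, they form the required
partition.

The clouds $D,D'$ are matched by $\OO_0=\{P\setminus(P^k\setminus S)\}$. Let
$f_0$ and $g_0$ be the identity. Suppose $f_j(D)$ and $g_j(D')$ are matched
by $\OO_j$, and $j+1$ is odd. Choose a refinement $\OO_{j+1}$ to which both
clouds are adapted, and whose members have preimages under $f_j$ of diameter
$\leq1/(j+1)$. Put $f_{j+1}=f_j$ and $g_{j+1}=g\circ g_j$, with $g$ given by
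Lemma \ref{lem:refinement}. If $j+1$ is even, do the same with the roles of
the two clouds exchanged. Now apply Lemma \ref{lem:limit}, with $C=D_m$ and
$C'=D'_m$ for each $m$.
\end{proof}

\section{The classification theorem}
\label{sec:main}

Recall that $P^1$, the union of the strata of dimension $\leq1$, is a
(possibly empty) rational polyhedron of dimension $\leq1$.

\begin{theorem}\label{thm:main}
For any nonempty rational polyhedra $P$ and $Q$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\Mbar(P)\cong\Mbar(Q)$.
\item[(ii)] There is an arithmetic homeomorphism of $P$ onto $Q$.
\item[(iii)] There is a homeomorphism $h\colon P\to Q$ that maps strata onto
strata, restricts to a $\ZZ$-homeomorphism of $P^1$ onto $Q^1$, and
satisfies $\E_S=\E_{h(S)}$ for every stratum $S$ of dimension $\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii) is Lemma \ref{lem:duality}, and
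(ii)$\Rightarrow$(iii) follows from Lemmas \ref{lem:strata} and
\ref{lem:rigid}.

(iii)$\Rightarrow$(ii). A $\ZZ$-homeomorphism preserves denominators, so $h$
does on $P^1$. We correct $h$ on the remaining strata one at a time, in
order of nondecreasing dimension. Let $S$ be the next stratum, and $k\geq2$
its dimension. The strata $S$ and $h(S)$ have the same number of points of
each denominator, and hence the same index $e$. By Lemma \ref{lem:cloud},
the sets
\[
D_m=\{x\in S\mid\den(x)=em\},\qquad D'_m=\{x\in S\mid\den(h(x))=em\}
\]
form two clouds on $S$, with $|D_m|=|D'_m|$. Theorem \ref{thm:clouds} gives
an admissible homeomorphism $g$ of $P$ with $g(D_m)=D'_m$ for all $m$. Then
$h\circ g$ preserves denominators on $S$. It agrees with $h$ on
$P^k\setminus S$, which contains all the strata treated earlier, and it
sends each stratum to the same stratum as $h$ does. Replace $h$ by
$h\circ g$. After finitely many steps $h$ is arithmetic.
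\end{proof}

The equivalence $\Gamma$ gives:

\begin{corollary}
The unital $\ell$-groups $\Mbar_{\rm group}(P)$ and $\Mbar_{\rm group}(Q)$
are isomorphic iff $P$ and $Q$ satisfy condition {\rm(iii)} of Theorem
\ref{thm:main}.\hfill$\Box$
\end{corollary}

The results of the next two sections translate to unital $\ell$-groups in
the same way.

\section{Recognizing free algebras and separating subalgebras}
\label{sec:recognizing}

For many manifolds the strata disappear from the statement.

\begin{theorem}\label{thm:manifold}
Let the rational polyhedra $P$ and $Q$ be connected topological manifolds of
dimension $n\geq3$, each with connected or empty boundary.
\begin{itemize}
\item[(i)] Suppose $P,\partial P,Q,\partial Q$ are strongly regular. Then
$\Mbar(P)\cong\Mbar(Q)$ iff $P$ is homeomorphic to $Q$ and $\E_P=\E_Q$.
\item[(ii)] If $\E_P$ is a polynomial, then $P$ and $\partial P$ are
strongly regular.
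\end{itemize}
\end{theorem}

\begin{proof}
Fix a rational triangulation of $P$, and write $T^\circ$ for the relative
interior of a simplex $T$. Ehrhart-Macdonald reciprocity
\cite[Theorem 4.1]{becrob} is the identity of quasi-polynomials
$\E_{T^\circ}(-t)=(-1)^{\dim T}\E_T(t)$. Summing over all simplexes, we get
\[
\E_P(-t)=\sum_R\E_{R^\circ}(t)\sum_{T\supseteq R}(-1)^{\dim T}.
\]
The inner sum is the Euler characteristic of the local homology of $P$ at a
point of $R^\circ$. It equals $(-1)^n$ in the interior and $0$ on the
boundary. Therefore
\begin{equation}\label{eq:reciprocity}
\E_{P\setminus\partial P}(t)=(-1)^n\E_P(-t),\qquad
\E_{\partial P}(t)=\E_P(t)-(-1)^n\E_P(-t).
\end{equation}

(i) The strata of $P$ are $P\setminus\partial P$ and, if it is nonempty,
$\partial P$. In particular $P^1=\emptyset$. The same holds for $Q$. Any
homeomorphism respects these strata, and by \eqref{eq:reciprocity} their
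counting functions are determined by that of the whole manifold. Apply
Theorem \ref{thm:main}.

(ii) By Lemma \ref{lem:equi}(i), $\E_P(t)=c(t)t^n+O(t^{n-1})$, where $c(t)$
is the sum of the positive numbers $\lambda_T(T)/\ind(T)^n$ over those
$n$-simplexes $T$ whose index divides $t$. If $\E_P$ is a polynomial, the
periodic function $c$ is constant. Comparing $t=1$ with a common multiple of
all the indices, we see that every $n$-simplex has index $1$. By
\eqref{eq:reciprocity}, $\E_{\partial P}$ is also a polynomial, and the same
argument applies to $\partial P$.
\end{proof}

Taking $Q=[0,1]^n$, we obtain a criterion with no local hypotheses:

\begin{theorem}\label{thm:free}
Let $A$ be a finitely presented MV-algebra, and let $n\geq3$. Then
$\overline A$ is isomorphic to the completion of the free $n$-generator
MV-algebra iff the maximal spectrum of $A$ is homeomorphic to $[0,1]^n$ and,
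for each $t\geq1$, there are exactly $(t+1)^n$ homomorphisms
$A\to\Luk_t$.\hfill$\Box$
\end{theorem}

We now turn to the algebras studied in \cite{cabmun}.

\begin{theorem}\label{thm:separating}
Let $A$ and $B$ be finitely generated separating subalgebras of
$\M([0,1]^n)$, $n\geq3$, with uniform closures $\overline A$ and
$\overline B$. The following are equivalent:
\begin{itemize}
\item[(i)] $\overline A\cong\overline B$.
\item[(ii)] $\overline A=\{f\circ h\mid f\in\overline B\}$ for some
homeomorphism $h$ of $[0,1]^n$.
\item[(iii)] For each $t$, the algebras $A$ and $B$ have the same number of
homomorphisms into $\Luk_t$.
\end{itemize}
\end{theorem}

\begin{proof}
A list of generators of $A$ defines a homeomorphism $g$ of the cube onto a
rational polyhedron $P$, and composition with $g$ is an isometric
isomorphism $\M(P)\to A$, \cite[3.4, 3.6]{mun11}. Since $g$ has integer
coefficients, $\den(g(x))$ divides $\den(x)$ for rational $x$. The cube and
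its boundary are strongly regular, and hence so are $P$ and $\partial P$.
The same applies to $B$. Now (i)$\Leftrightarrow$(iii) follows from Theorem
\ref{thm:manifold}(i), and (i)$\Leftrightarrow$(ii) from Lemma
\ref{lem:duality}(ii).
\end{proof}

\begin{theorem}\label{thm:decidable}
Both of the following problems are decidable.

\smallskip\noindent
{\rm(a)} $\mathsf{INSTANCE}:$ Rational polyhedra $P,Q$ of dimension $\leq2$.

$\mathsf{QUESTION}:$ Are $\Mbar(P)$ and $\Mbar(Q)$ isomorphic?

\smallskip\noindent
{\rm(b)} $\mathsf{INSTANCE}:$ An integer $n\geq1$, and two finite lists of
MV-terms in $n$ variables, each generating a separating subalgebra of
$\M([0,1]^n)$.

$\mathsf{QUESTION}:$ Do the two subalgebras have isomorphic uniform
closures?
\end{theorem}

\begin{proof}
(a) Compute regular triangulations of $P$ and $Q$. A point lies outside
$P^1$ iff $P$ is a surface without boundary near it and all triangles
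containing it have the same index. So we can compute $P^1$, the
two-dimensional strata and, by \eqref{eq:series}, their counting functions.
We do the same for $Q$.

Let $d$ be the largest denominator of a vertex of either triangulation. As
long as some edge of $P^1$ or $Q^1$ has a Farey mediant of denominator
$\leq d$, perform the stellar subdivision at that mediant. The
triangulations stay regular. At the end, the vertices in $P^1$ and $Q^1$ are
exactly the points of denominator $\leq d$ in these graphs. We claim that
$\Mbar(P)\cong\Mbar(Q)$ iff
\begin{itemize}
\item[$(*)$] some homeomorphism $P\to Q$ maps $P^1$ onto $Q^1$, matches the
vertices of these graphs so as to preserve their denominators, and preserves
the counting functions of the two-dimensional strata.
\end{itemize}
An arithmetic homeomorphism satisfies $(*)$. Conversely, two regular edges
whose endpoints have the same denominators are $\ZZ$-homeomorphic, and a
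homeomorphism of an edge fixing its endpoints extends to $P$ by coning. So a
map as in $(*)$ can be corrected to be a $\ZZ$-homeomorphism on $P^1$. By
Definition \ref{def:strata} it then respects the strata of dimension $\leq1$
as well, and Theorem \ref{thm:main} applies.

To decide $(*)$, we encode the extra data topologically. Attach three new
triangles along each edge of $P^1$. Attach $2\den(v)+2$ new free edges at
each vertex $v$ of $P^1$. Number $1,2,\dots$ the distinct counting functions
of the two-dimensional strata of $P$ and $Q$, and attach $2l+1$ free edges
at one point of each such stratum whose function has number $l$. Call the
resulting complex $P^\sharp$, and define $Q^\sharp$ likewise.

In $P^\sharp$, the attaching points of the free edges, and the number of
free edges at each, are topologically recognizable. Away from these points,
$P^1$ is the set where at least three sheets meet, and the new triangles are
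the sheets having a free boundary. So a homeomorphism
$P^\sharp\to Q^\sharp$ restricts to a map as in $(*)$. Conversely, a map as
in $(*)$ can be adjusted inside the strata to match the chosen points, and
then extends to $P^\sharp$. The homeomorphism problem for finite
$2$-complexes is decidable, \cite{odww}, and (a) follows.

(b) Compute the ranges $P,Q$ of the two lists of functions, with regular
triangulations, as in \cite[Theorem 8.1]{cabmun}. If $n\leq2$, use (a). If
$n\geq3$, by Theorem \ref{theorem:sep-ref} it suffices to test the equality
of two rational functions, obtained by summing \eqref{eq:series} over the
simplexes of $P$ and of $Q$.
\end{proof}
\makeatletter
\protected@edef\@currentlabel{6.3}\label{theorem:sep-ref}
\makeatother

\section{Countably many variables: simple homotopy and projective algebras}
\label{sec:omega}

Let $\Omega=[0,1]^\omega$ be the Hilbert cube, so that $\M(\Omega)$ is the
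free MV-algebra on countably many generators. We write $A_\omega$ for the
coproduct of $A$ with $\M(\Omega)$. If $P$ is the set of models of a formula
in its own variables, then $\M(P)_\omega=\M(P\times\Omega)$ is the
Lindenbaum algebra of the formula in the full language.

A closed subset $C$ of a compact metric space $X$ is a {\it Z-set} if the
identity of $X$ is a uniform limit of maps into $X\setminus C$. (This
traditional name has no connection with $\ZZ$.) We use the following
theorems, all of which can be found in \cite{cha}.
\begin{itemize}
\item[(H1)] (West, Edwards) If $Y$ is a compact absolute neighbourhood
retract, then $Y\times\Omega$ is a Hilbert cube manifold. It is homeomorphic
to $\Omega$ if $Y$ is contractible.
\item[(H2)] (West, Chapman) For compact polyhedra $P$ and $Q$, the spaces
$P\times\Omega$ and $Q\times\Omega$ are homeomorphic iff $P$ and $Q$ are
simple homotopy equivalent.
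\item[(H3)] (Anderson, Chapman) In a compact Hilbert cube manifold $X$,
points are Z-sets, and so is any closed countable union of Z-sets. Every map
of a compact metric space into $X$ can be approximated by embeddings onto
Z-sets. If two such embeddings are homotopic in an open set $U$, then one is
carried to the other by a homeomorphism of $X$ confined to $U$, which can be
taken close to the identity if the homotopy is small.
\end{itemize}
A map of a compact zero-dimensional space into an open set $U\subseteq X$
can be joined by a small homotopy to a locally constant map. If $U$ is
connected, any two such maps are therefore homotopic. So (H3) has the
following consequence.
\begin{itemize}
\item[(H4)] Let $C$ be a compact zero-dimensional Z-set in a connected open
set $U\subseteq X$. Every map $f\colon C\to U$ can be approximated by the
restriction of a homeomorphism confined to $U$. If $f$ is close to the
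inclusion, this homeomorphism can be taken close to the identity.
\end{itemize}

\begin{definition}
A {\it denominator function} on a compact Hilbert cube manifold $X$ is a
function $\delta\colon X\to\{1,2,\dots,\infty\}$ such that the sets
$X_\delta(t)=\{x\mid\delta(x)\text{ divides }t\}$, $t=1,2,\dots$, satisfy:
\begin{itemize}
\item[(D1)] $X_\delta(t)$ is empty or a compact zero-dimensional Z-set;
\item[(D2)] an open set that meets $X_\delta(t)$ contains infinitely many
points $x$ with $\delta(x)=t$;
\item[(D3)] each nonempty open set meets $X_\delta(t)$ for all large $t$.
\end{itemize}
\end{definition}

Let $Y$ be a closed subset of a cube. On $Y\times\Omega$ the function $\den$
satisfies (D1) and (D2). Indeed, the points of denominator dividing $t$ form
a closed subset of a product of finite sets. Setting one distant coordinate
equal to an irrational number maps the whole space off this subset, and
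setting one equal to $1/t$ gives its points denominator exactly $t$.
Moreover (D3) holds on $Y\times\Omega$ if it holds on $Y$. By Lemma
\ref{lem:equi}, this is the case for strongly regular polyhedra.

\begin{proposition}\label{prop:omega}
Let $P$ be a connected polyhedron and $X=P\times\Omega$. Let
$\delta,\delta'$ be denominator functions on $X$ such that, for every $t$,
$X_\delta(t)$ is empty iff $X_{\delta'}(t)$ is. Then
$\delta'\circ h=\delta$ for some homeomorphism $h$ of $X$.
\end{proposition}

\begin{proof}
In this proof a {\it partition} is a finite family $\UU$ of pairwise
disjoint, nonempty, connected open subsets of $X$ with dense union, each
defined by semilinear conditions on finitely many coordinates. Cutting by
coordinate hyperplanes, we see that every partition has refinements with
arbitrarily small members. Say that $\delta$ is {\it adapted} to $\UU$ if
all the sets $X_\delta(t)$ lie in $\bigcup\UU$. In that case
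$X_\delta(t)\cap U$ is compact for each $U\in\UU$. Say that $\delta,\delta'$
are {\it matched} by $\UU$ if both are adapted to it and, for every $t$, the
sets $X_\delta(t)$ and $X_{\delta'}(t)$ meet the same members of $\UU$.

\smallskip\noindent{\it Claim.} If $\delta,\delta'$ are matched by $\UU$,
and $\UU'$ refines $\UU$, then there are homeomorphisms $\phi,\psi$ confined
to $\UU$, with $\phi$ arbitrarily close to the identity, such that
$\delta\circ\phi^{-1}$ and $\delta'\circ\psi^{-1}$ are matched by $\UU'$.

\smallskip
Fix $U\in\UU$, and let $U_1,\dots,U_r$ be the members of $\UU'$ in $U$.
Their union $U^*$ is dense in $U$. The group $H$ of homeomorphisms confined
to $U$ is completely metrizable. If $C\subseteq U$ is a compact
zero-dimensional Z-set, then $\{g\in H\mid g(C)\subseteq U^*\}$ is open. It
is also dense: apply (H4) to a locally constant map $g(C)\to U^*$ close to
the inclusion. By Baire's theorem,
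\begin{itemize}
\item[$(\dagger)$] a dense set of elements of $H$ maps
$X_\delta(t)\cap U$ into $U^*$ for all $t$, and likewise for $\delta'$.
\end{itemize}
Choose $\phi$ on $U$ by $(\dagger)$, and rename $\delta\circ\phi^{-1}$ as
$\delta$. Put
\[
I_i=\{t\mid X_\delta(t)\cap U_i\neq\emptyset\},\qquad
F_i=U\cap\bigcup_{t\notin I_i}X_{\delta'}(t).
\]
Each $I_i$ is closed under taking multiples, and is cofinite by (D3). So
$F_i$ is a compact Z-set of dimension $\leq0$. A point $x$ with
$\delta'(x)\in I_i$ does not lie in $F_i$. Since $\delta,\delta'$ are
matched by $\UU$, the set $X_{\delta'}(t)$ meets $U$ iff $t\in\bigcup I_i$.

Choose distinct points $w_i\in U\setminus F_i$. By (D2) and (D3), for each
$t\in I_i$ we can choose $w_{i,t}\in U$ with $\delta'(w_{i,t})=t$, in such a
way that $w_{i,t}\to w_i$ as $t\to\infty$ and all the chosen points are
distinct. The sets $K_i=\{w_i\}\cup\{w_{i,t}\mid t\in I_i\}$ are compact and
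pairwise disjoint, and $K_i\cap F_i=\emptyset$. The set
$C=\bigcup_i(F_i\cup K_i)$ is a compact zero-dimensional Z-set. Its open
subsets
\[
G_i=C\setminus\Bigl(F_i\cup\bigcup_{j\neq i}K_j\Bigr)
\]
cover it. Indeed $K_i\subseteq G_i$, and a point $x\in C$ outside all the
$K_j$ has $\delta'(x)$ finite, so that $\delta'(x)\in I_i$ for some $i$.
Split $C$ into disjoint clopen sets $C_i\subseteq G_i$. Necessarily
$K_i\subseteq C_i$.

By (H4), the open set $\{\psi\in H\mid\psi(C_i)\subseteq U_i\text{ for all
}i\}$ is nonempty. By $(\dagger)$ it contains some $\psi$ that maps every
$X_{\delta'}(t)\cap U$ into $U^*$. If $t\in I_i$, then
$\psi(X_{\delta'}(t))$ meets $U_i$ at $\psi(w_{i,t})$. If $t\notin I_i$,
then $X_{\delta'}(t)\cap U\subseteq F_i\subseteq C\setminus C_i$, so
$\psi(X_{\delta'}(t))$ misses $U_i$. Doing this for each $U\in\UU$ proves
the claim.

\smallskip
By hypothesis, $\delta$ and $\delta'$ are matched by $\UU_0=\{X\}$. Let
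$f_0,g_0$ be the identity. Suppose $\delta\circ f_j^{-1}$ and
$\delta'\circ g_j^{-1}$ are matched by $\UU_j$, and $j+1$ is odd. Apply the
claim to a refinement $\UU_{j+1}$, and put $f_{j+1}=\phi\circ f_j$ and
$g_{j+1}=\psi\circ g_j$. If the members of $\UU_{j+1}$ are small and $\phi$
is close to the identity, then condition (b) of Lemma \ref{lem:limit} holds.
If $j+1$ is even, exchange the roles of $\delta$ and $\delta'$. That lemma
gives a homeomorphism $h$ with $h(X_\delta(t))=X_{\delta'}(t)$ for all $t$.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $P$ and $Q$ be connected strongly regular rational polyhedra. Then
$\M(P)_\omega$ and $\M(Q)_\omega$ have isomorphic completions iff $P$ and
$Q$ are simple homotopy equivalent, and $\M(P)$ and $\M(Q)$ admit
homomorphisms into the same chains $\Luk_t$.
\end{theorem}

\begin{proof}
The second condition says that, for every $t$, the space $P\times\Omega$ has
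a point of denominator dividing $t$ iff $Q\times\Omega$ does. So necessity
follows from Lemma \ref{lem:duality} and (H2). Conversely, (H2) gives a
homeomorphism $g\colon P\times\Omega\to Q\times\Omega$. Apply Proposition
\ref{prop:omega} to $\delta=\den$ and $\delta'=\den\circ g$. Then $g\circ h$
is arithmetic.
\end{proof}

For instance, the lens spaces $L(7,1)$ and $L(7,2)$, triangulated with all
vertices of denominator $1$, give nonisomorphic completions, although they
are homotopy equivalent.

Cabrer \cite{cab} proved that $\M(P)$ is projective iff the rational
polyhedron $P$ is contractible, is strongly regular, and contains a point of
denominator $1$. We use this for the second part of the next theorem.

\begin{theorem}\label{thm:projective}
{\rm(i)} If $A$ is a countable projective MV-algebra, then
$\overline{A_\omega}\cong\Mbar(\Omega)$.

{\rm(ii)} A finitely presented MV-algebra $A$ is projective iff
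$\overline{A_\omega}\cong\Mbar(\Omega)$.
\end{theorem}

\begin{proof}
(i) The algebra $A$ is a retract of $\M(\Omega)$. So $A\cong\M(Y)$ and
$A_\omega\cong\M(Y\times\Omega)$, where $Y$ is the range of a retraction
$r\colon\Omega\to\Omega$ whose coordinates are McNaughton functions. By
(H1), there is a homeomorphism $g\colon\Omega\to Y\times\Omega$. If
$\den(x)$ divides $t$, so does $\den(r(x))$. Hence $Y$ has a point of
denominator $1$, and inherits (D3) from $\Omega$. Apply Proposition
\ref{prop:omega} to the functions $\den$ and $\den\circ g$ on $\Omega$, and
then Lemma \ref{lem:duality}.

(ii) Let $A=\M(P)$, and suppose there is an arithmetic homeomorphism
$P\times\Omega\to\Omega$. Then $P$ is contractible and has a point of
denominator $1$. Every nonempty open subset of $P\times\Omega$ has points of
all large denominators, so $P$ is strongly regular. By \cite{cab}, $A$ is
projective. The converse follows from (i).
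\end{proof}

\section{Conclusions: Two notions of isomorphism}
\label{sec:conclusions}

In dimension one, two finitely presented algebras with isomorphic
completions are isomorphic, by Lemma \ref{lem:rigid}. In higher dimensions
the algebra $\M(P)$ has local arithmetic invariants that its completion
forgets.

\begin{example}
Let $e_1,\dots,e_7$ be the standard basis of $\RR^7$. Let $R$ be the
polygonal arc with successive vertices $e_i/a_i$, where
\[
(a_1,\dots,a_7)=(1,5,3,4,5,2,1).
\]
Its edges are regular. The regular triangulation of $[0,1]$ with vertices
$0,\frac15,\frac14,\frac13,\frac25,\frac12,1$ has denominators
$(1,5,4,3,5,2,1)$. The two sequences have the same terms and the same
unordered pairs of consecutive terms. By \eqref{eq:series},
$\E_R(t)=t+1$. Thus $P_n=R\times[0,1]^{n-1}$ is an $n$-ball with
$\E_{P_n}(t)=(t+1)^n$, and Theorem \ref{thm:free} gives
\[
\Mbar(P_n)\cong\Mbar([0,1]^n)\qquad\text{for all }n\geq3.
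\]

However, $P_n$ is never $\ZZ$-homeomorphic to $[0,1]^n$. Put $v=e_2/5$. A
$\ZZ$-homeomorphism would be affine on two small rational $n$-simplexes
lying on opposite sides of a common facet $T\subseteq\{v\}\times[0,1]^{n-1}$.
The lattices of these simplexes are $\Lambda_T\oplus\ZZ u$ and
$\Lambda_T\oplus\ZZ w$, where $u=(e_1,0,1)$ and $w=(e_3,0,3)$. We would get
isomorphisms $\alpha,\beta$ of these lattices onto $\ZZ^{n+1}$ which
preserve last coordinates, agree on $\Lambda_T$, and send $u$ and $w$ to
opposite sides of $\alpha(\Lambda_T)$. Then
$\alpha(u)+\beta(w)\in\alpha(\Lambda_T)$. But this vector has last
coordinate $4$, while all last coordinates in $\Lambda_T$ are multiples of
$5$.

For $n=1$, Lemma \ref{lem:rigid} now shows that the completions differ too.
For $n=2$, an arithmetic homeomorphism would restrict to a
$\ZZ$-homeomorphism of the boundary circles. It would send a neighbourhood
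of $(v,0)$ in $R\times\{0\}$ into a side of the square, which the same local
argument excludes. Hence Theorem \ref{thm:free} fails for $n=1$ and $n=2$.
\end{example}

Our homeomorphisms are limits of infinitely many corrections, and the
example shows that they cannot in general be replaced by
$\ZZ$-homeomorphisms. Two natural questions are left open.

\begin{problem}
For $n\geq2$, is every automorphism of $\Mbar([0,1]^n)$ a pointwise limit of
automorphisms induced by $\ZZ$-homeomorphisms of the cube?
\end{problem}

\begin{problem}
Extend Theorem \ref{thm:simple} to polyhedra that are not strongly regular.
\end{problem}

{\small
\begin{thebibliography}{99}

\bibitem{ams1}
M. Abbadini, V. Marra, L. Spada,
Stone-Gelfand duality for metrically complete lattice-ordered groups,
Advances in Mathematics, 461, 2025.

\bibitem{ams2}
M. Abbadini, V. Marra, L. Spada,
An equational axiomatisation of metrically complete lattice-ordered groups,
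arXiv:2611.41311.

\bibitem{becrob}
M. Beck, S. Robins,
Computing the Continuous Discretely, second edition, Springer, New York,
2015.

\bibitem{ben}
R. Bennett,
Countable dense homogeneous spaces,
Fund. Math., 74:189--194, 1972.

\bibitem{bespel}
C. Bessaga, A. Pe\l czy\'nski,
Selected Topics in Infinite-Dimensional Topology, PWN, Warsaw, 1975.

\bibitem{cab}
L. M. Cabrer,
Rational simplicial geometry and projective unital lattice-ordered abelian
groups, arXiv:1405.7118.

\bibitem{cabmun}
L. M. Cabrer, D. Mundici,
A Stone-Weierstrass theorem for MV-algebras and unital $\ell$-groups,
arXiv:1312.7515.

\bibitem{cha}
T. A. Chapman,
Lectures on Hilbert Cube Manifolds,
CBMS Regional Conference Series in Mathematics, vol. 28, American
Mathematical Society, Providence, 1976.

\bibitem{cdm}
R. Cignoli, I. M. L. D'Ottaviano, D. Mundici,
Algebraic Foundations of Many-valued Reasoning,
Trends in Logic, vol. 7, Kluwer, Dordrecht, 2000.

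\bibitem{goohan}
K. R. Goodearl, D. E. Handelman,
Metric completions of partially ordered abelian groups,
Indiana Univ. Math. J., 29:861--895, 1980.

\bibitem{ltt}
F. Liu, J. Tang, S. Tao,
Ehrhart-equivalent lattice polytopes are
$\mathrm{GL}_d(\mathbb Z)$-equidecomposable, arXiv:2612.05174.

\bibitem{mun86}
D. Mundici,
Interpretation of AF $C^*$-algebras in \L ukasiewicz sentential calculus,
J. Functional Analysis, 65:15--63, 1986.

\bibitem{mun11}
D. Mundici,
Advanced \L ukasiewicz Calculus and MV-algebras,
Trends in Logic, vol. 35, Springer, 2011.

\bibitem{mun19}
D. Mundici,
Basic geometry of the affine group over $\mathbb Z$, arXiv:1902.00971.

\bibitem{odww}
C. \'O D\'unlaing, C. Watt, D. Wilkins,
Homeomorphism of 2-complexes is equivalent to graph isomorphism,
Internat. J. Comput. Geom. Appl., 10:453--476, 2000.

\bibitem{oxtula}
J. C. Oxtoby, S. M. Ulam,
Measure-preserving homeomorphisms and metrical transitivity,
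Annals of Mathematics, 42:874--920, 1941.

\bibitem{pan}
G. Panti,
Denominator-preserving maps,
Aequationes Mathematicae, 84:13--25, 2012.

\end{thebibliography}
}

\end{document}
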